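\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Scaling Functions and the Yang--Lee Edge\\ for Systems under Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A constraint on a hidden variable renormalises the exponents of a critical system.
Izmailian and Kenna proposed corresponding rules for the critical amplitudes and the Yang--Lee edge, and observed a link between universality and involution.
Here the whole scaling function is transformed, allowing for arbitrary slowly varying corrections, and is followed into complex fields.
This establishes the link in general and shows that most of the amplitude rules have to be replaced.
The main new effect is that the ideal Yang--Lee edge is pre-empted by a square-root branch point, whose universal position is determined.
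The constrained edge exponent is therefore $\sigma_X=1/2$, whatever the ideal value $\sigma<1$.
For the annealed bond-diluted Ising model at small, fixed bond density, this exponent is proved for the zeros themselves, in every dimension and without any scaling assumption.
\end{abstract}

%=====================================================================
\section{Introduction}
%=====================================================================

Constraints entered the theory of critical phenomena in the 1960s, when Syozi and Miyazima found a finite specific heat in an Ising model with a fixed number of annealed impurities \cite{SM}.
Essam and Garelick \cite{EG} and Fisher \cite{Fi68} showed that, for $\alpha>0$, the ideal exponents are replaced by
\begin{equation}
 \alpha_X=-\frac{\alpha}{1-\alpha},\qquad
 (\beta_X,\gamma_X,\nu_X)=\frac{(\beta,\gamma,\nu)}{1-\alpha},
 \label{exps}
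\end{equation}
while $\delta$ and $\eta$ are unaffected.
The thermodynamics of this \emph{Fisher renormalisation}, in which Legendre transformations play the central role, was developed by Imry, Entin-Wohlman and Bergman \cite{IEB} and by Capel, den Ouden and Perk \cite{CDP}.
Shalitin studied its involutory character \cite{Sh}.
Later work dealt with finite-size scaling \cite{Kr}, additive corrections \cite{MF} and multiplicative logarithms \cite{KHF}.

In 2014, Izmailian and Kenna turned to the amplitudes \cite{IK1,IK2}.
They gave rules for a list of universal combinations, checked that each rule is an involution, and suggested that universality is the reason.
They also located the Yang--Lee edge of the constrained system, by evaluating the ideal edge at the renormalised temperature \cite{IK1}.

To fix notation, let $t$ and $h$ be the reduced temperature and field. Apart from possible logarithms, the ideal system has
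\begin{gather}
 C(t,0)\simeq A_\pm|t|^{-\alpha},\qquad
 \chi(t,0)\simeq\Gamma_\pm|t|^{-\gamma},\qquad
 \xi(t,0)\simeq N_\pm|t|^{-\nu}, \label{ideal1}\\
 m(t,0^+)\simeq B|t|^\beta\quad(t<0),\qquad
 m(0,h)\simeq Dh^{1/\delta}, \label{ideal2}
\end{gather}
and its critical correlation function has amplitude $\Theta$.
For $t>0$ the Lee--Yang zeros \cite{LY} lie at $h=\pm i\theta$ with $\theta\ge\theta_e\simeq Wt^\Delta$, where $\Delta=\beta\delta$.
Their density, and the singular part of the magnetisation, behave as
\begin{equation}
 |\theta-\theta_e|^{\sigma}
\end{equation}
near the edge \cite{KG,Fi78}.
The accepted values of $\sigma$ are $-1/2$ in dimension $d=1$, $-1/6$ for $d=2$ \cite{Ca}, about $0.08$ for $d=3$, and $1/2$ for $d\ge6$.

The rules of Refs.~\cite{IK1,IK2} treat the renormalised temperature as independent of the field.
In fact it depends on the field at leading order.
In what follows, we keep this dependence and obtain three results.

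Firstly, the scaling function undergoes a partial Legendre transformation.
This idea belongs to the older literature \cite{IEB,CDP}; we prove the limit from convexity, for arbitrary slowly varying corrections.
It yields the correct amplitude rules, and shows that a quantity transforms as an involution precisely when it is universal.

Secondly, the constrained system never reaches the ideal Yang--Lee edge.
It first meets a branch point at which the ideal specific heat, continued to imaginary field, vanishes. As a result,
\begin{equation}
 \sigma_X=\tfrac12\qquad\mbox{for every }\sigma<1 .
 \label{headline}
\end{equation}
The closest precedent known to us is due to Kurtze and Fisher, who found $\sigma=1/2$ for the spherical model in all dimensions \cite{KF}.
That model is a constrained Gaussian model, and Eq.~(\ref{headline}) shows that its edge behaviour is shared by interacting systems under constraint.
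(The Yang--Lee problem at constant order parameter, discussed in Ref.~\cite{KHF}, involves a different constraint.)

These two results rest on scaling hypotheses, as does Eq.~(\ref{exps}).
The third does not.
For a diluted model of Syozi's type at small bond density, we determine the limiting distribution of the zeros and prove that $\sigma_X=1/2$ for every $d\ge1$.

The hypotheses are set out in Section~2.
The renormalisation is carried out in Section~3 and its consequences for universal quantities are drawn in Section~4.
Section~5 concerns the lattice model, with the proof in the appendix, and Section~6 concludes.

%=====================================================================
\section{Scaling Functions and Universal Combinations}
%=====================================================================

Let $f(t,h)$ be the logarithm of the ideal partition function per site, with its constant and linear terms at the critical point removed.
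We take $t$ linear in the coupling, so that $f$ is convex, and we suppose that $f$ is even in $h$.
Introduce the scales
\begin{equation}
 V(\epsilon)=\epsilon^{2-\alpha}\ell_V(\epsilon),\qquad
 H(\epsilon)=\epsilon^{\Delta}\ell_H(\epsilon),
\end{equation}
where $\ell_V$ and $\ell_H$ are positive and slowly varying as $\epsilon\to0^+$ \cite{BGT}.
The logarithms of Refs.~\cite{KHF,IK2} are the case in which both are powers of $|\ln\epsilon|$, with $\ell_V=|\ln\epsilon|^{\hat\alpha}$.
The scaling hypothesis is that the finite limit
\begin{equation}
 Y(s,k)=\lim_{\epsilon\to0^+}\frac{f(\epsilon s,H(\epsilon)k)}{V(\epsilon)}
 \label{scal}
\end{equation}
exists for all real $s$ and $k$, with $Y(\pm1,0)>0$.
We assume that $0\le\alpha<1$, that $\ell_V\to\infty$ if $\alpha=0$, and that $\beta=2-\alpha-\Delta$ and $\gamma=2\Delta-2+\alpha$ are positive.

Pointwise convergence of finite convex functions is locally uniform \cite{Ro}.
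Hence $Y$ is convex, even in $k$, and homogeneous:
\begin{equation}
 Y(bs,b^\Delta k)=b^{2-\alpha}Y(s,k),\qquad
 Y(s,0)=\frac{A_\pm|s|^{2-\alpha}}{(2-\alpha)(1-\alpha)} .
 \label{hom}
\end{equation}
As usual, amplitudes are read off from the scaling function.
When discussing them, we take $Y$ to be twice continuously differentiable in $k\ge0$ away from the origin, with non-zero amplitudes.

Members of one universality class differ by metric factors, $Y(s,k)\to Y(K_ts,K_hk)$.
A quantity is \emph{universal} if it is unchanged by this substitution.
The combinations considered in Refs.~\cite{IK1,IK2} are
\begin{gather}
 U_0=\frac{A_+}{A_-},\qquad U_2=\frac{\Gamma_+}{\Gamma_-},\qquad
 U_\xi=\frac{N_+}{N_-},\qquad Z=W\Big(\frac DB\Big)^{\delta},\\
 R_c^\pm=\frac{A_\pm\Gamma_\pm}{B^2},\qquad
 R_\chi^\pm=\frac{\Gamma_\pm B^{\delta-1}}{D^\delta},\qquad
 R_\xi^\pm=A_\pm N_\pm^d,\qquad
 Q^\pm=\frac{\Theta N_\pm^{2-\eta}}{\Gamma_\pm}.
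\end{gather}
The last two presuppose $d\nu=2-\alpha$ and $\gamma=(2-\eta)\nu$ \cite{PHA}.

Two further properties are needed for the edge.
By the Lee--Yang theorem, the partition function of a finite ferromagnet is proportional to $\prod_j(1+h^2/\theta_j^2)$ with real $\theta_j$.
The Taylor coefficients of its logarithm in $h^2$ therefore alternate in sign.
We assume that the scaling function inherits this property, so that for $s>0$
\begin{equation}
 Y(s,k)=Y_0(s)-\sum_{n\ge1}c_n(-k^2)^ns^{-\gamma_n},\qquad
 \gamma_n=2n\Delta-2+\alpha,\qquad c_n\ge0 .
 \label{LYseries}
\end{equation}
Here $Y_0(s)=Y(s,0)$, $c_1=\Gamma_+/2>0$, $\gamma_n\ge\gamma$, and the radius of convergence is $|k|=Ws^\Delta$ with $0<W<\infty$.
We also assume that the susceptibility diverges at the ideal edge, which means that
\begin{equation}
 \sum_{n\ge1}n^2c_ny^n\to\infty\qquad\mbox{as }y\uparrow W^2 .
 \label{div}
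\end{equation}
For a power-law edge this is the condition $\sigma<1$, which all the values quoted above satisfy.

%=====================================================================
\section{Fisher Renormalisation in a Field}
%=====================================================================

Following Fisher \cite{Fi68}, let a hidden density $x$ be conjugate to a field $u$, and let the free energy at fixed $u$ be $f(t^*,h\mathcal J)+g$.
The functions $t^*$, $\mathcal J$ and $g$ are analytic in $(t,h,u)$ and even in $h$.
The constraint $x=X$ is the stationarity condition, with respect to $u$, of
\begin{equation}
 F=f(t^*,h\mathcal J)+g-Xu ,
\end{equation}
and the minimum of $F$ is the free energy at fixed density.
An analytic, even constraining function $X(t,h,u)$ is covered by replacing $Xu$ with $\int X\,du$, provided that the response functions are defined from the resulting potential.

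%---------------------------------------------------------------------
\subsection{The constrained free energy}
%---------------------------------------------------------------------

Let the constraint meet the critical point $t^*=0$ at $t=h=0$, and suppose that $\partial t^*/\partial u\ne0$ and $\mathcal J=J_0>0$ there.
We may then use $t^*$ as a variable in place of $u$. Expanding the analytic part of $F$ gives
\begin{equation}
 F=f(t^*,h\mathcal J)+g_0(t,h)-t^*\big[at+O(t^2+h^2)\big]+O(t^{*2}),
 \label{Fexp}
\end{equation}
with $g_0$ analytic.
The bracket has no constant term because the critical point satisfies the constraint.
We consider the generic case $a\ne0$ and orient $t$ so that $a>0$.

Since $V(\epsilon)/\epsilon^2\to\infty$, there is a $t_0>0$ such that $F>g_0$ for $t=h=0$ and $0<|t^*|\le t_0$.
The singular part of the constrained free energy is
\begin{equation}
 f_X(t,h)=\min_{|t^*|\le t_0}F-g_0(t,h).
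\end{equation}
By continuity, all minimisers tend to zero with $(t,h)$.
In particular they are interior points, and so they satisfy the constraint.

%---------------------------------------------------------------------
\subsection{The relation between $t^*$, $t$ and $h$}
%---------------------------------------------------------------------

Introduce scaled variables through
\begin{equation}
 t^*=\epsilon s,\qquad at=\frac{V(\epsilon)}{\epsilon}\,\tau,\qquad J_0h=H(\epsilon)k .
 \label{vars}
\end{equation}
The ratios $V/\epsilon$, $\epsilon^2/V$ and $\epsilon H^2/V$ all vanish with $\epsilon$.
Eqs.~(\ref{scal}) and (\ref{Fexp}) therefore give
\begin{equation}
 \frac{F-g_0}{V(\epsilon)}\longrightarrow Y(s,k)-s\tau ,
 \label{Flim}
\end{equation}
uniformly for bounded $(s,\tau,k)$.

To exchange the limit with the minimum, we have to show that the minimising $s$ stays bounded when $(\tau,k)$ does.
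Suppose instead that the minimiser has $r=|t^*|$ with $r/\epsilon\to\infty$ along some sequence.
We know that $r\to0$, so Eq.~(\ref{Flim}) may be used with $r$ in place of $\epsilon$.
The functions $V(\epsilon)/\epsilon$ and $H(\epsilon)$ vary regularly with positive indices, so the new values of $\tau$ and $k$ tend to zero \cite{BGT}.
Along a subsequence, $(F-g_0)/V(r)$ then tends to $Y(\pm1,0)>0$ at the minimiser and to zero at $t^*=0$.
This is a contradiction.

We conclude that, \emph{locally uniformly in $(\tau,k)$,}
\begin{equation}
 \frac{f_X(t,h)}{V(\epsilon)}\longrightarrow
 Y_X(\tau,k)=\min_s\big[Y(s,k)-s\tau\big].
 \label{Leg}
\end{equation}
The minimum exists because $Y(s,k)\ge Y(s,0)$, which grows faster than linearly.
The renormalised temperature is thus fixed by
\begin{equation}
 Y_s(s,k)=\tau ,
 \label{constraint}
\end{equation}
where the subscripts $s$ and $k$ denote partial derivatives. It depends on both $t$ and $h$.

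For $\ell_V=|\ln\epsilon|^{\hat\alpha}$ and $\tau=\pm1$, Eq.~(\ref{vars}) gives
$\epsilon\propto|t|^{1/(1-\alpha)}|\ln|t||^{-\hat\alpha/(1-\alpha)}$ to leading order.
This reproduces Eq.~(\ref{exps}) and the logarithmic exponents of Refs.~\cite{KHF,IK2}.

%---------------------------------------------------------------------
\subsection{Amplitudes for the constrained system}
%---------------------------------------------------------------------

We quote amplitudes in the variables $\tau$ and $k$, since $a$ and $J_0$ are only metric factors.
Where $Y_{ss}>0$, differentiation of Eqs.~(\ref{Leg}) and (\ref{constraint}) gives
\begin{equation}
 m_X=Y_k,\qquad C_X=-\frac1{Y_{ss}},\qquad
 \chi_X=Y_{kk}-\frac{Y_{sk}^2}{Y_{ss}} .
 \label{resp}
\end{equation}
The last of these is the familiar relation between adiabatic and isothermal susceptibilities, which underlies Rushbrooke's inequality \cite{Ru}.

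In zero field, Eq.~(\ref{constraint}) has the solution
\begin{equation}
 |s|=q_\pm|\tau|^{\frac1{1-\alpha}},\qquad
 q_\pm=\Big(\frac{1-\alpha}{A_\pm}\Big)^{\frac1{1-\alpha}} .
 \label{q}
\end{equation}
There $Y_{sk}$ vanishes for $s>0$ and equals $-\beta B|s|^{\beta-1}$ for $s<0$.
As in Ref.~\cite{IK2}, local correlations are those of the ideal system at $t^*$. Therefore $\Theta_X=\Theta$ and
\begin{gather}
 A_{X\pm}=-\frac{A_\pm q_\pm^{2-\alpha}}{(1-\alpha)^2},\qquad
 B_X=Bq_-^\beta,\qquad N_{X\pm}=N_\pm q_\pm^{-\nu}, \label{amp1}\\
 \Gamma_{X+}=\Gamma_+q_+^{-\gamma},\qquad
 \Gamma_{X-}=\omega\,\Gamma_-q_-^{-\gamma},\qquad
 \omega=1-\frac{\beta^2}{R_c^-}. \label{amp2}
\end{gather}
The sign of $A_{X\pm}$ expresses the fact that the cusp in the specific heat is a maximum.

On the constrained critical isotherm, homogeneity gives
$Y_X(0,k)=k^{1+1/\delta}\min_sY(s,1)$ for $k>0$. Hence
\begin{equation}
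 D_X=\kappa D,\qquad \kappa=\frac{\min_sY(s,1)}{Y(0,1)}\in(0,1].
 \label{kappa}
\end{equation}
One has $\kappa=1$ only if the singular energy $Y_s$ vanishes on the ideal critical isotherm.

%---------------------------------------------------------------------
\subsection{The Yang--Lee edge}
\label{edge}
%---------------------------------------------------------------------

Fix $\tau>0$, and let $s_0>0$ be the zero-field solution of Eq.~(\ref{constraint}).
We continue this solution to imaginary field, where $w=-k^2>0$.
By Eq.~(\ref{LYseries}), the ideal energy and specific heat are
\begin{align}
 e(s,w)&=Y_0'(s)+\sum_{n\ge1}\gamma_nc_nw^ns^{-\gamma_n-1}, \label{e}\\
 C(s,w)&=Y_0''(s)-\sum_{n\ge1}\gamma_n(\gamma_n+1)c_nw^ns^{-\gamma_n-2}, \label{C}
\end{align}
for $w<W^2s^{2\Delta}$.
Of the zero-field term, we use for the moment only that it is real-analytic with
\begin{equation}
 Y_0''>0\quad\mbox{and}\quad -sY_0'''<(\gamma+2)Y_0''\qquad\mbox{for }0<s\le s_0 .
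 \label{Y0}
\end{equation}
This holds for Eq.~(\ref{hom}), where $-sY_0'''/Y_0''=\alpha$.

Since $\partial_we>0$, the constraint $e=\tau$ defines an analytic curve $w(s)$ with $w(s_0)=0$ and
\begin{equation}
 \frac{dw}{ds}=-\frac{C}{\partial_we}.
 \label{slope}
\end{equation}
Let $(s_1,s_0]$ be the largest interval on which this curve exists inside the domain of convergence.
Suppose that $C>0$ along all of it.
Then $w$ increases as $s$ decreases, and the bound $w<W^2s^{2\Delta}$ forces $s_1>0$.
By maximality, $w/s^{2\Delta}\to W^2$ as $s\downarrow s_1$.
Eqs.~(\ref{div}) and (\ref{C}) then give $C\to-\infty$, which is a contradiction.
So $C$ has a first zero $(s_*,w_*)$ on the curve, and it lies strictly inside the ideal gap.

At this zero the sum in Eq.~(\ref{C}) equals $Y_0''$. Using $\gamma_n\ge\gamma$ and Eq.~(\ref{Y0}), we find
\begin{equation}
 s\,\partial_sC=sY_0'''+\sum_{n\ge1}\gamma_n(\gamma_n+1)(\gamma_n+2)c_nw^ns^{-\gamma_n-2}
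 \ \ge\ sY_0'''+(\gamma+2)Y_0''>0 .
\end{equation}
By Eq.~(\ref{slope}), $w'(s_*)=0$ and $w''(s_*)<0$.
The inverse function $s(w)$ is therefore analytic for $0\le w<w_*$, and $s-s_*$ is asymptotically a positive multiple of $(w_*-w)^{1/2}$.
Finally,
\begin{equation}
 \frac{m_X}{k}=2\sum_{n\ge1}nc_nw^{n-1}s^{-\gamma_n}
 \label{moverk}
\end{equation}
is analytic in $(s,w)$ at $(s_*,w_*)$ and has a strictly negative $s$-derivative, so the square root cannot cancel.

This gives the central result.
\emph{Under Eqs.~(\ref{LYseries}), (\ref{div}) and (\ref{Y0}), the first singularity of the constrained system along $k=i\theta$ lies at $\theta_X=\sqrt{w_*}<Ws_0^\Delta$. As $\theta\uparrow\theta_X$,}
\begin{equation}
 -i\,m_X=M_0-M_1(\theta_X-\theta)^{1/2}+O(\theta_X-\theta),\qquad M_1>0,
 \label{sqrt}
\end{equation}
\emph{so that $\sigma_X=1/2$.}

The condition (\ref{Y0}) also allows a regular background to be kept in $Y_0$.
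For example, it holds at small $s_0$ for any positive specific heat of the form $C_0+As^{-\alpha}$ or $C_0-A\ln s$.
When the field-dependent part has the form (\ref{LYseries}), the result therefore holds for $\alpha<0$ too, although the ordinary exponents are then not renormalised.
In that case, and in the logarithmic one, Eq.~(\ref{C}) shows that $w_*/s_*^{2\Delta}\to W^2$ as $s_0\to0$.

%---------------------------------------------------------------------
\subsection{The position of the edge}
%---------------------------------------------------------------------

We return to the homogeneous form (\ref{hom}).
Put $y=w/s^{2\Delta}$, $\Delta_X=\Delta/(1-\alpha)$ and
\begin{equation}
 E(y)=1+\sum_{n\ge1}E_ny^n,\qquad E_n=\frac{(1-\alpha)\gamma_nc_n}{A_+}.
\end{equation}
The constraint becomes $(s_0/s)^{1-\alpha}=E(y)$, so that $w=s_0^{2\Delta}\,yE(y)^{-2\Delta_X}$.
The derivative of this function of $y$ has the sign of $C$.
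It therefore has a single maximum, at the root $y_*<W^2$ of
\begin{equation}
 \sum_{n\ge1}\gamma_n(\gamma_n+1)c_ny_*^n=A_+ .
\end{equation}
With Eq.~(\ref{q}), the edge is $\theta_X=W_X\tau^{\Delta_X}$, where
\begin{equation}
 W_X=\Lambda\,Wq_+^\Delta,\qquad
 \Lambda=\max_{0<y<W^2}\frac{\sqrt y}{W\,E(y)^{\Delta_X}}<1 .
 \label{Lambda}
\end{equation}
The exponent $\Delta_X$ agrees with Ref.~\cite{IK1}, but the amplitude is smaller by the universal factor $\Lambda$.

Each truncation of $E$ gives an upper bound on $\Lambda$. The first one is
\begin{equation}
 \Lambda\le(1+E_1W^2)^{-\Delta_X},\qquad
 E_1W^2=\frac{\gamma(1-\alpha)(ZR_\chi^+)^2}{2R_c^+}.
 \label{bound}
\end{equation}
It is valid when $(2\Delta_X-1)E_1W^2\le1$, since the truncated function is then increasing up to $y=W^2$.

It remains to exclude nearer singularities off the imaginary axis.
We use the positivity argument of the smooth implicit-function schema of enumerative combinatorics \cite{MM,FS}.
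With $\bar w=w/s_0^{2\Delta}$ and $\zeta=1-(s/s_0)^{1-\alpha}$, the constraint reads
\begin{equation}
 \zeta=G(\bar w,\zeta)=\sum_{n\ge1}E_n\bar w^n(1-\zeta)^{1-2n\Delta_X}.
\end{equation}
Since $2\Delta_X>1$, the Taylor coefficients of $G$ are non-negative.
By iteration, so are those of $\zeta(\bar w)$, and its first two are positive.
By Pringsheim's theorem, such a series is singular at the positive point of its circle of convergence.
Its radius is therefore $\bar w_*=w_*/s_0^{2\Delta}$.

The series converges at $\bar w_*$ to a value $\zeta_*<1$.
The point $(\bar w_*,\zeta_*)$ is interior to the domain of convergence of $G$, and the condition $C=0$ says that $\partial_\zeta G=1$ there.
At every other point of the circle, $|\zeta|<\zeta_*$ and hence $|\partial_\zeta G|<1$.
The implicit-function theorem continues $\zeta$ through such points.

Thus \emph{$k=\pm i\theta_X$ are the only singularities in $|k|\le\theta_X$.}
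Singularity analysis \cite{FS} now converts Eq.~(\ref{sqrt}) into a statement about the zero-field non-linear susceptibilities:
\begin{equation}
 \frac{(-1)^{n-1}}{(2n)!}\,\frac{\partial^{2n}Y_X}{\partial k^{2n}}\bigg|_{k=0}
 \sim\mbox{const}\times n^{-5/2}\,\theta_X^{-2n}\qquad(n\to\infty).
 \label{largeorder}
\end{equation}

The branch point is stable against corrections to scaling.
Suppose that $f$ is analytic, and that Eq.~(\ref{scal}) holds uniformly, in a complex neighbourhood of the compact arc from $(s_0,0)$ to $(s_*,i\theta_X)$.
Then Eq.~(\ref{Flim}) holds there with all derivatives.
The equations $e=\tau$, $C=0$ have the non-zero Jacobian $-\partial_we\,\partial_sC$ at $(s_*,w_*)$.
So $f_X$ itself has the same type of branch point for all small $t>0$.
Zeros of the constrained partition function must then enter every larger disc about $h=0$ as the volume grows, since otherwise Vitali's theorem would make $f_X$ analytic in that disc.

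%=====================================================================
\section{Properties of the Renormalised Scaling Function}
%=====================================================================

The function $Y_X$ is concave in $\tau$, and the inversion theorem for convex conjugates \cite{Ro} gives
\begin{equation}
 Y(s,k)=\max_\tau\big[Y_X(\tau,k)+s\tau\big].
 \label{inverse}
\end{equation}
Define $\mathcal F$ by Eq.~(\ref{Leg}) on functions that are convex in the first argument, and by Eq.~(\ref{inverse}) on those that are concave in it.
Then $\mathcal F^2$ is the identity. Physically, the second step releases the constraint.

The map $\mathcal F$ takes $Y(K_ts,K_hk)$ to $(\mathcal FY)(\tau/K_t,K_hk)$.
Two renormalisations, with non-universal constants $(a,J_0)$ and $(a',J_0')$, therefore take $Y(t,h)$ to
\begin{equation}
 Y\big(a't/a,\ J_0J_0'h\big),
\end{equation}
which is an arbitrary change of metric factors.
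Hence \emph{a quantity determined by the scaling function is restored by every double renormalisation if and only if it is universal.}
This is the general form of the observation made in Refs.~\cite{IK1,IK2}.

The individual rules follow from Eqs.~(\ref{amp1})--(\ref{kappa}) and (\ref{Lambda}), together with $q_+/q_-=U_0^{-1/(1-\alpha)}$:
\begin{align}
 U_{X0}&=U_0^{-1/(1-\alpha)}, & U_{X2}&=\omega^{-1}U_0^{\gamma_X}U_2, \label{r1}\\
 U_{X\xi}&=U_0^{\nu_X}U_\xi, & R_{X\xi}^\pm&=-\frac{R_\xi^\pm}{(1-\alpha)^2},\\
 R_{Xc}^+&=-\frac{U_0^{-2\beta_X}R_c^+}{(1-\alpha)^2}, & R_{Xc}^-&=\frac{\beta^2-R_c^-}{(1-\alpha)^2},\\
 R_{X\chi}^+&=\kappa^{-\delta}U_0^{\gamma_X}R_\chi^+, & R_{X\chi}^-&=\kappa^{-\delta}\omega R_\chi^-,\\
 Q_X^+&=Q^+, & Q_X^-&=\omega^{-1}Q^-,\\
 Z_X&=\Lambda\kappa^\delta U_0^{-\Delta_X}Z. \label{r6}
\end{align}

Only the rules for $U_0$ and $Q^+$ coincide with those in the arXiv versions of Refs.~\cite{IK1,IK2}.
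There are three reasons for the differences.
The factors $\omega$, $\kappa$ and $\Lambda$ come from the field dependence of $t^*$.
The factor $-(1-\alpha)^{-2}$ replaces $(1-\alpha)^{-3}$ because the term $-s\tau$ in Eq.~(\ref{Leg}), although it originates in the regular background, is as singular as $Y$.
The additional powers of $U_0$ arise because $q_+\ne q_-$.

An elementary example provides a check. The function
\begin{equation}
 Y=\frac{s^2}{12}+\max_m\Big(km-\frac{sm^2}2-\frac{m^4}4\Big)
\end{equation}
has the Landau equation of state $k=sm+m^3$ and $U_0=1/4$, as appropriate to the Ising class at its upper critical dimension.
The constraint (\ref{constraint}) is $s=6\tau+3m^2$, so that
\begin{equation}
 k=6\tau m+4m^3 .
\end{equation}
This is again a Landau equation, and so $U_{X2}=U_2=2$ and $Z_X=Z$.
Eqs.~(\ref{r1}) and (\ref{r6}) reproduce these values, with $\omega=\kappa^3=1/4$ and $\Lambda=1/2$.
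The earlier rules would give $U_{X2}=1/2$ and $Z_X=8Z$.

The changes are also substantial for the three-dimensional Ising class.
Ref.~\cite{CPRV} gives $\alpha\approx0.1096$, $\beta\approx0.3265$, $\gamma\approx1.2373$, $U_0\approx0.532$, $U_2\approx4.76$, $R_\chi^+\approx1.660$, $\alpha R_c^+\approx0.0567$ and $\alpha R_c^-\approx0.0224$.
Substitution yields $\omega\approx0.48$, and hence $U_{X2}\approx4.1$ instead of $2.0$.
With $Z^{-1/\Delta}\approx2.43$ \cite{JRS}, Eq.~(\ref{bound}) gives $\Lambda\lesssim0.75$.

The involution does not close on the usual list of exponents and amplitudes.
Suppose that the minimum in Eq.~(\ref{kappa}) is attained at some $s\ne0$ where the Hessian of $Y$ is positive definite.
Add to $Y$ a small, smooth, even, homogeneous term supported near the scaling orbits through $(s,\pm1)$.
This preserves convexity, the exponents and $A_\pm$, $B$, $\Gamma_\pm$ and $D$, but it can change $\kappa$.
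No formula in those quantities alone can therefore give $R_{X\chi}^\pm$ for all convex scaling functions.
Likewise, $\sigma$ cannot be recovered from $\sigma_X=1/2$.
It is still encoded in $Y_X$, but on the second sheet, where $y$ runs from $y_*$ to $W^2$.

%=====================================================================
\section{Zeros of the Annealed Diluted Ising Model}
%=====================================================================

We now drop all scaling hypotheses.
Consider a periodic hypercubic lattice of $N=L^d$ sites, on which exactly $n$ bonds carry a coupling $K>0$ and the rest are empty.
The occupied set $\mathcal B$ is annealed, so that
\begin{equation}
 \mathcal Z_{N,n}(h)=\sum_{|\mathcal B|=n}\ \sum_{S_i=\pm1}
 \exp\Big(K\sum_{ij\in\mathcal B}S_iS_j+h\sum_iS_i\Big).
\end{equation}
Write $v=\tanh K$ and $z=\tanh^2h$.
Then $\mathcal Z_{N,n}=(2\cosh h)^N(\cosh K)^nP_{N,n}(z)$, where $P_{N,n}$ is a polynomial of degree at most $n$, generated by
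\begin{equation}
 \Xi_N(\lambda,z)=\sum_n\lambda^nP_{N,n}(z)
 =\Big\langle\prod_{ij}\big[1+\lambda(1+vS_iS_j)\big]\Big\rangle .
 \label{Xi}
\end{equation}
The product is over all bonds, and the average is over independent spins of mean $\tanh h$.
At fixed fugacity $\lambda$, this is exactly the pure Ising model with $\tanh K^*=\lambda v/(1+\lambda)$, which has the ideal edge.
Fixing $n$ imposes the constraint.

The following is proved in the appendix.
\emph{For every $d\ge1$ and $K>0$ there is a $\rho_0>0$ with this property.
Let $L\to\infty$ with $n/N\to\rho\in(0,\rho_0)$.
Then there is an interval $I=[z_-,z_+]$ of the negative real axis, with}
\begin{equation}
 z_\pm=-\frac1v\pm\frac2v\sqrt{\frac{2(2d-1)(1+v)\rho}{d}}+O(\rho),
 \label{zpm}
\end{equation}
\emph{every complex neighbourhood of which contains all zeros of $P_{N,n}$ for large $N$.
The counting measure of these zeros, divided by $N$, converges weakly to the density}
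\begin{equation}
 p(z)=p_0(z)\sqrt{(z_+-z)(z-z_-)},
 \label{density}
\end{equation}
\emph{where $p_0$ is analytic and strictly positive on $I$.}

Since $z=-\tan^2\theta$ for $h=i\theta$, the zeros accumulate only at imaginary fields.
The edge is at $\theta_X=\arctan\sqrt{-z_+}$, and their density vanishes there as $(\theta-\theta_X)^{1/2}$.
Thus $\sigma_X=1/2$ in every dimension.
This includes $d=1$, where the ideal density is known exactly to diverge, with $\sigma=-1/2$ \cite{LY}.

The mechanism is that of Section~\ref{edge}: at $z_+$ the derivative of the bond density with respect to its fugacity vanishes.
The positions of the ideal and constrained edges also differ.
As $\rho\to0$, Eq.~(\ref{zpm}) gives $\theta_X\to\arctan v^{-1/2}$.
At the fixed fugacity which gives the same mean density in zero field, the edge tends instead to $\pi/2$, by the zero-free region (\ref{domain}) below.

%=====================================================================
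\section{Conclusions}
%=====================================================================

Fisher renormalisation acts on the whole scaling function, and at that level involution is equivalent to universality.
The field dependence of the renormalised temperature leaves the familiar exponents intact, but it changes the amplitude rules to Eqs.~(\ref{r1})--(\ref{r6}).
In imaginary field it replaces the ideal Yang--Lee singularity by a nearer one, with exponent $1/2$.

Near criticality, this has been established for the singularity of the free energy, under the hypotheses of Section~2.
At small bond density, it has been established for the zeros themselves, with no such hypotheses.
We have not proved that the zeros of the diluted model accumulate only on the imaginary axis at all densities up to the critical one.

%=====================================================================
\appendix
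\section{Appendix: The Distribution of Zeros at Fixed Bond Density}
%=====================================================================

We extract $P_{N,n}$ from Eq.~(\ref{Xi}) by the saddle-point method on circles \cite{FS}.
The calculation is a perturbation of the classical one which gives the semicircle law for Hermite zeros.
Constants may depend on $d$ and $K$, but not on $L$ or $\rho$.

\subsection{The fugacity expansion}

Expand the product in Eq.~(\ref{Xi}) in powers of $\lambda$.
The average factorises over connected sets of bonds, so $\Xi_N$ describes a gas of polymers which may not share sites.
A product of $l$ factors $S_iS_j$ averages to a power of $z$ not exceeding $l$.
A polymer $\pi$ with $j$ bonds therefore has a weight $w_\pi$ with $|w_\pi|\le[|\lambda|(2+|z|)]^j$.

We use the Koteck\'y--Preiss theorem \cite{KP} in the following form.
Suppose that $\sum_{\pi\ni i}|w_\pi|e^{|\pi|}\le1$ for every site $i$, where $|\pi|$ counts the sites of $\pi$.
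Then $\Xi_N\ne0$, and $\psi_N=N^{-1}\ln\Xi_N$ is given by a convergent cluster expansion with $|\psi_N|\le1$.
The number of polymers through a site grows at most exponentially with $j$, so the condition holds for
\begin{equation}
 |\lambda|(2+|z|)\le\lambda_0 ,
 \label{domain}
\end{equation}
with $\lambda_0=\lambda_0(d)>0$.

A cluster of fewer than $L$ bonds cannot wind around the lattice.
For $j<L$, the coefficient of $\lambda^j$ in $\psi_N$ is therefore an $L$-independent real polynomial $b_j(z)$.
It has degree at most $j$, and $|b_j|\le[(2+|z|)/\lambda_0]^j$ by Cauchy's estimate.
Put $\psi=\sum_{j\ge1}b_j\lambda^j$.
For $|\lambda|(2+|z|)\le\lambda_0/2$ we have $|\psi_N-\psi|\le2^{2-L}$, so $N(\psi_N-\psi)\to0$.
On any circle $\lambda=re^{i\phi}$ in this smaller domain,
\begin{equation}
 P_{N,n}(z)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{N\Phi}\,[1+o(1)]\,d\phi,\qquad
 \Phi=\psi(\lambda,z)-\frac nN\ln\lambda ,
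 \label{Cauchy}
\end{equation}
with a uniform error.

There are $d$ bonds and $d(2d-1)$ adjacent pairs of bonds per site.
Two adjacent factors $1+vS_iS_j$ have covariance $v^2z(1-z)$. Hence
\begin{equation}
 b_1=d(1+vz),\qquad b_2=d(2d-1)v^2z(1-z)-\frac d2(1+vz)^2 .
\end{equation}
At the zero $z_0=-1/v$ of $b_1$, we have $b_2=-b$ with $b=d(2d-1)(1+v)>0$.

Call $z$ \emph{regular} if, on some such circle, $\Re\psi$ has a unique and non-degenerate maximum, at which
\begin{equation}
 \lambda\,\partial_\lambda\psi=\rho .
 \label{saddle}
\end{equation}
Non-degeneracy implies $(\lambda\partial_\lambda)^2\psi\ne0$.
The saddle therefore moves continuously with $z$ and $\rho$, and it remains the unique non-degenerate maximum on its own circle.
Laplace's method applied to Eq.~(\ref{Cauchy}) then shows that a regular point has a complex neighbourhood in which $P_{N,n}\ne0$ for all large $N$.

\subsection{The zero-free region}

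Consider first the disc $|z-z_0|\le\delta_0$ and radii $r\le r_0$.
The small constants $\delta_0$ and $r_0$ are fixed before $\rho_0$.
For $0\le\phi\le\pi$, put $c=\cos\phi$. In terms of the Chebyshev polynomials $T_j$ and $U_j$,
\begin{equation}
 \Re\psi=\sum_{j\ge1}(\Re b_j)\,r^jT_j(c)
 -\sqrt{1-c^2}\,\sum_{j\ge1}(\Im b_j)\,r^jU_{j-1}(c).
 \label{cheb}
\end{equation}
On $[-1,1]$, these polynomials and their first two derivatives are bounded by a power of $j$.
The first sum thus has second $c$-derivative $4r^2[\Re b_2+O(r)]<0$, and is strictly concave.

Since the $b_j$ are real polynomials, $|\Im b_j|\le\mbox{const}^j\,|\Im z|$ on the disc.
The second sum in Eq.~(\ref{cheb}) is therefore $d\,v\,r\,(\Im z)[1+O(r)]$, where the error is $O(r)$ together with its first two $c$-derivatives.
For $\Im z<0$, the second term of Eq.~(\ref{cheb}), including its sign, is then positive and concave on $(-1,1)$, with infinite slopes at $c=\pm1$.
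It changes sign under $\phi\to-\phi$.
So $\Re\psi$ has a unique and non-degenerate maximum on each circle.
The same holds for $\Im z>0$, by conjugation.
For real $z$ the maximising $c$ is again unique, so the maximum is at one real point or at one conjugate pair.

Let $\mathcal M(r)$ be the value of this maximum.
Because the maximising $c$ is unique, it is continuous in $r$, and $\mathcal M$ is continuously differentiable with
$r\mathcal M'(r)=\lambda\partial_\lambda\psi$ at the maximum.
This quantity is real, since $\partial_\phi\Re\psi=0$ there, and it tends to zero with $r$.
By the maximum principle and compactness, $\mathcal M(r_0)-\mathcal M(r_0/2)$ has a positive lower bound on the disc.
For small $\rho$, every $z$ in the disc therefore has a circle whose maximum satisfies Eq.~(\ref{saddle}).

It follows that all non-real points of the disc are regular.
A real point is regular too, unless Eq.~(\ref{saddle}) has a non-real root or a multiple real root in $|\lambda|\le r_0$.

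For real $z$, a non-real $\lambda$ solves Eq.~(\ref{saddle}) exactly when both $\lambda\partial_\lambda\psi-\rho$ and $\partial_\lambda\psi-\rho/\lambda$ are real.
Dividing their imaginary parts by $\sin\phi$ gives
\begin{equation}
 \sum_{j\ge1}jb_jr^{j-1}U_{j-1}(c)=0,\qquad
 -\sum_{j\ge2}jb_jr^{j}U_{j-2}(c)=\rho .
\end{equation}
At $c=\pm1$ the same equations characterise the multiple real roots.
They may be written as
\begin{equation}
 d\,v\,(z-z_0)+4b_2rc+O(r^2)=0,\qquad r\sqrt{-2b_2+O(r)}=\sqrt\rho .
\end{equation}
The Jacobian with respect to $(z,r)$ at $(z_0,0)$ is $d\,v\sqrt{2b}\ne0$, for every $c\in[-1,1]$.
For small $\delta_0$, $r_0$ and then $\rho$, the inverse-function theorem gives exactly one solution for each $c$.
It is analytic in $c$ and $\sqrt\rho$, with
\begin{equation}
 r=\sqrt{\frac{\rho}{2b}}+O(\rho),\qquad
 z=z_0+\frac{2\sqrt{2b\rho}}{d\,v}\,c+O(\rho),
 \label{param}
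\end{equation}
and the error estimates survive differentiation in $c$.
Thus $c\mapsto z$ is an analytic map, with positive derivative, from $[-1,1]$ onto an interval $I$ whose ends obey Eq.~(\ref{zpm}).
Every point of the disc outside $I$ is regular.

For $|z-z_0|\ge\delta_0$, use the variable $\mu=b_1(z)\lambda$.
The ratios $b_j/b_1^j$ are analytic on this region, including at $z=\infty$, and are bounded by $\mbox{const}^j$.
Hence $\psi=\mu+O(\mu^2)$ uniformly.
For small $\rho$, Eq.~(\ref{saddle}) has a root $\mu=\rho+O(\rho^2)$.
On the circle through it, $\Re\psi/|\mu|$ is close to $\cos(\arg\mu)$ together with two derivatives, so this root is the unique non-degenerate maximum.
Laplace's method, which is uniform on this compact part of the Riemann sphere, gives $P_{N,n}/b_1^n\ne0$ there for large $N$.

By compactness, every neighbourhood of $I$ eventually contains all the zeros.

\subsection{The density of zeros}

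Let $z$ be interior to $I$, and let $\lambda=re^{i\phi}$, with $0<\phi<\pi$, be the saddle (\ref{param}).
It is a critical point of the strictly concave function (\ref{cheb}) of $c$.
So $\lambda$ and $\bar\lambda$ are the only maxima on their circle, and they are non-degenerate.
The same holds with $n/N$ in place of $\rho$.
Laplace's method gives, uniformly on compact subintervals of the interior of $I$,
\begin{equation}
 P_{N,n}(z)=N^{-1/2}e^{N\Re\Phi}\Big[\Re\big(\mathcal A\,e^{iN\Im\Phi}\big)+o(1)\Big],
 \label{osc}
\end{equation}
where $\Phi$ is evaluated at the upper saddle and $\mathcal A(z)$ is continuous and non-zero.

Since $\Phi$ is stationary in $\lambda$, in the limit $n/N\to\rho$ we have $d\,\Im\Phi/dz=\Im\partial_z\psi$.
Define $p(z)$ by
\begin{equation}
 \pi p(z)=\Im\partial_z\psi=\sqrt{1-c^2}\,\sum_{j\ge1}b_j'(z)\,r^jU_{j-1}(c).
\end{equation}
The sum is analytic in $c$ and equals $d\,v\,r\,[1+O(r)]>0$.
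Because $c\mapsto z$ has an analytic inverse on $I$, the function $p$ has the form (\ref{density}).
Moreover, $\Im\Phi=\Im\psi-\rho\phi$ runs from $-\pi\rho$ at $z_-$ to $0$ at $z_+$, so that $\int_Ip\,dz=\rho$.

By counting the sign changes in Eq.~(\ref{osc}), each compact subinterval $I'$ of the interior contains at least $N\int_{I'}p\,dz-o(N)$ zeros.
The total number of zeros is at most $n=N\rho+o(N)$.
These lower bounds therefore account for all but $o(N)$ of them, and $p$ is the limiting density. $\square$

%=====================================================================
\end{document}
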